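\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Random Matrix Products Grow at Their Mean-Square Rate}
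\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that the typical growth rate of a product of independent random matrices is determined by the means and covariances of the factors, under a concentration condition and a scalar small-ball condition. The bounds are two-sided and hold for every length. They require no invariance, no irreducibility, and no independence of entries. For iid copies of a matrix $Y$, they identify the top Lyapunov exponent in terms of the spectral radius of $\E\,Y\otimes\overline Y$, with an error that does not depend on the dimension. We find the optimal order of this error in general, and we prove a polynomial rate for Hermitian factors. The argument relies on the log-convexity of a family of compensated products.
\end{abstract}

\maketitle

\section{Motivation}

A product $Z_n=Y_n\cdots Y_1$ of independent random matrices describes the error of stochastic gradient descent on a quadratic, the iterates of Oja's algorithm, and the state of a linear system with random coefficients. In each case, the first question is how fast the product grows or decays.

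Huang, Niles-Weed, Tropp, and Ward~\cite{HNTW} developed general nonasymptotic upper bounds for this problem. Their bounds combine scalar statistics of the separate factors, such as $\|\E Y_i\|$. They cannot detect that a direction stretched by one factor is contracted by the next, so they can overestimate the norm by a factor exponential in $n$. That paper closes by asking for results that account for such interactions. Behind this request lies the problem of calculating the Lyapunov exponent, which Kingman~\cite{Kin73} ranked first among the open problems of subadditive ergodic theory. No algorithm approximates the exponent in full generality~\cite{TB97}.

One statistic does account for all the interactions and is easy to compute: the mean square of the product. It always gives an upper bound on the growth rate, but it may be dominated by rare events. This paper shows that it also gives the lower bound for a broad class of high-dimensional models, with arbitrary means and covariances.

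\section{Contributions}

\subsection{Context: A Product of Random Numbers}

Let $y_1,y_2,\dots$ be iid copies of a positive random variable $y$. The product $y_n\cdots y_1$ grows almost surely at the rate $\E\log y$, and in mean square at the rate $\frac12\log\E y^2$. If $y$ stays close to $1$, the two rates differ by about $\Var y$.

For iid copies of a random $d\times d$ matrix $Y$ with finite second moments, the two rates are
\[
\lambda:=\lim_{n\to\infty}\frac1n\log\|Y_n\cdots Y_1\|
\qquad\text{and}\qquad
\tfrac12\log\rho,\quad\text{where $\rho$ is the spectral radius of }\E\,Y\otimes\overline Y.
\]
The limit exists almost surely~\cite{FK60}, and Jensen's inequality gives $\lambda\le\frac12\log\rho$. In high dimensions, $\|Yu\|$ often concentrates even when $Y$ is far from its mean, so we may hope that the two rates nearly agree. The difficulty is that the relevant quantity is $\|WYu\|$, where $W$ is the product of the later factors. The matrix $W$ can be exponentially ill conditioned, so a fluctuation that is tiny in the Euclidean norm can decide the outcome.

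\subsection{The Lyapunov Exponent}

Write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_2$ for the Frobenius norm. With $X=Y-\E Y$, define the matrix variance, the weak variance, and a concentration parameter:
\begin{gather*}
\sigma(Y)^2:=\|\E X^*X\|\vee\|\E XX^*\|,\qquad
\sigma_*(Y)^2:=\sup_{\|u\|=\|v\|=1}\E|v^*Xu|^2,\\
w(Y)^2:=\sup_{B,\,U,\,\cC}\ \Var\|B+\cC(YU)\|_2 .
\end{gather*}
The last supremum runs over $d\times d$ matrices $B,U$ with $\|U\|_2\le1$ and linear maps $\cC$ on $d\times d$ matrices that contract the Frobenius norm. For a Gaussian matrix, $w\le\sigma_*$. If $X$ is a sum of independent centered matrices of norm at most $b$, then $w^2\le12\sigma_*^2+3b^2$. When the noise is isotropic and $\sigma=1$, the weak variance $\sigma_*^2$ is of order $1/d$.

Two regularity conditions will appear. Both concern only scalar random variables: for all vectors $u,v$ and all $t>0$,
\begin{align}
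\PP\big\{|v^*Yu|<t\,(\E|v^*Yu|^2)^{1/2}\big\}&\le Lt^{\alpha};\tag{A}\\
\E|v^*Xu|^4&\le\kappa\,(\E|v^*Xu|^2)^2.\tag{K}
\end{align}
Here $0<\alpha\le1$ and $L,\kappa\ge1$. Both conditions hold, with dimension-free constants, when $Y$ is a polynomial of bounded degree in a log-concave vector. Finally, put
\[
h(x):=x\log(\e/x)\quad\text{for }0\le x\le1,\qquad h(x):=1\quad\text{for }x\ge1 .
\]

\begin{bigthm}[Lyapunov Exponents from Second Moments]\label{thm:intro}
Let $Y$ satisfy \textup{(A)}, and assume $\rho>0$. The following bounds hold with a constant $C$ that depends only on $\alpha$ and $L$.
\begin{enumerate}
\item[(a)] If $\|\E Y^*Y\|\le1$ and $w(Y)\le\eps\le\e^{-\e}$, then
\[
0\le\sqrt\rho-\e^{\lambda}\le C\,\frac{\log\log(1/\eps)}{\log(1/\eps)} .
\]
There are Gaussian matrices that attain this order as $\eps\to0$.
\item[(b)] If $Y$ is Hermitian, or if $Y^*$ merely has the same law as $Y$, then
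\[
0\le\tfrac12\log\rho-\lambda\le C\,h(\sigma w/\rho).
\]
Under \textup{(K)}, the argument of $h$ can be replaced by $\sigma\sigma_*/\rho+\sigma^4/\rho^2$, with $C$ also depending on $\kappa$.
\item[(c)] If $\E Y^*PY\preccurlyeq\rho P$ for a positive-definite $P$ with condition number $K$, then
\[
0\le\tfrac12\log\rho-\lambda\le C\,h(Kw^2/\rho).
\]
\end{enumerate}
\end{bigthm}

The number $\rho$ is the spectral radius of an explicit $d^2\times d^2$ matrix, which depends only on the mean and covariance of $Y$. Thus the growth rate $\e^\lambda$ is universal as $\eps\to0$, and almost-sure stability has the same threshold as mean-square stability in that limit.

For example, let $Y_{jk}=A_{jk}+b_{jk}g_{jk}$ with independent standard normal variables $g_{jk}$. Then $w\le\max|b_{jk}|$, and part (a) applies to any mean $A$ and any variance profile, however sparse or reducible, once they are scaled so that $\|\E Y^*Y\|\le1$.

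Neither hypothesis can be dropped. For $Y=gI$ with $g$ standard normal, the two rates differ by a constant. If $d$ is even and $Y$ has independent random signs $\pm d^{-1/2}$ as entries, then $\rho=1$ and $w=O(d^{-1/2})$. Yet two consecutive factors multiply to zero with positive probability, so $\lambda=-\infty$.

\subsection{Proof Strategy}

The matrices $N_i=Z_iZ_i^*$ obey the recursion $N_i=Y_iN_{i-1}Y_i^*$. We add a nonnegative compensation term of strength $s$ to this recursion. The term is small in the Euclidean geometry, and it is dominated by the noise in \emph{every} geometry. Semidefinite duality shows that it can still offset the loss in Jensen's inequality at each step.

Let $f(s)$ be the expected logarithm of the trace of the compensated product. Then:
\begin{itemize}
\item At $s=1$, the compensated product grows at least at the mean-square rate.
\item For small $s$, it grows hardly faster than the original product, because of domination.
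\item For $s$ as large as $w^{-2}$, its growth rate is still bounded, because the compensation is small.
\end{itemize}
The trace is a polynomial in $s$ with nonnegative coefficients, so $f$ is convex in $\log s$. A convex function that rises by a bounded amount over a long interval has a small slope at the left end. Hence the first two growth rates are close. At no point do we need to control the conditioning of a partial product.

\subsection{Additional Results}

Theorem~\ref{thm:intro} follows from Theorem~\ref{thm:main}, which treats a finite product whose factors have different distributions. For the rank-one updates in stochastic gradient descent and Oja's algorithm, we obtain $\lambda$ up to an error $O(r^{-3/2}\log r)$, where $r$ is the effective rank of the data and the natural scale of $\lambda$ is $1/r$. For general perturbations of the identity, including discrete ones, Theorem~\ref{thm:small} determines the logarithm of the expected norm. We also treat any fixed number of leading exponents for Gaussian factors.

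\subsection{Roadmap}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:one} constructs the compensation for one factor, and Section~\ref{sec:main} proves the main theorem. Perturbations of the identity appear in Section~\ref{sec:identity}. Section~\ref{sec:ext} contains the optimality example and an extension.

\section{Related Work}\label{sec:related}

\subsection{Direct Connections}

The nonasymptotic theory of products begins with Henriksen and Ward~\cite{HW20}. Their estimates were sharpened in~\cite{HNTW} and~\cite{KMS20}. These works bound the norm of a product and its deviation from the mean. They give no useful lower bound once the product has drifted far from its mean, which is the usual situation for a long product.

The paper~\cite{HNTW} suggests capturing interactions through the norm of the summed means of the perturbations. That particular form requires some commutativity: four deterministic stretches with generators $A,B,-A,-B$ have sum zero, while the product tends to $\e^{-B}\e^{-A}\e^B\e^A$. The mean square, which we use instead, keeps track of the order of the factors.

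\subsection{Ergodic Theory and Control Theory}

The calculation of moments through Kronecker powers goes back to Bellman~\cite{Bel54}; see Arnold~\cite{Arn84} for the relation between moment stability and sample stability. Protasov and Jungers~\cite{PJ13} and Sutter, Fawzi, and Renner~\cite{SFR} give computable upper bounds for the top exponent. Lower bounds are harder. The available ones use additional structure, such as nonnegative entries~\cite{PJ13} or the positivity and alignment hypotheses of~\cite{LS20}.

For stochastic gradient descent, mean-square stability is analyzed exactly in~\cite{MM24}, while the Lyapunov exponent governs the stability of minima~\cite{CE25}. Meterez et al.~\cite{Met26} remark that the two notions usually nearly coincide. Our results give conditions under which this is a theorem.

\subsection{Random Matrix Theory}

The closest precedent for Theorem~\ref{thm:intro} is the work of Cohen and Newman~\cite{CN84} on the top exponent of large matrices with iid entries. That model is developed further in~\cite{IN92,Ngu16,HJ25}, which also treat other exponents. Exact formulas are known for Gaussian matrices with one-sided rotational invariance~\cite{For13,Kar14}. Drogin~\cite{Dro26} recently obtained a quantitative limit for the top exponent of the block Anderson model. Each of these results uses the particular structure of its ensemble. We know of no earlier result that identifies the exponent for a general mean and covariance.

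For sums of independent matrices, sharp results at this level of generality appear in~\cite{BBvH23,BvH24}. We use some of the same parameters, but the methods are different.

\section{Random Matrix Inequalities via Compensation}\label{sec:one}

\subsection{Notation and Background}

The space $\M_d$ of complex $d\times d$ matrices carries the inner product $\langle A,B\rangle=\tr A^*B$, and $\|\cdot\|_p$ is the Schatten $p$-norm. We write $\Tr$ for the trace of an operator acting on $\M_d$. All factors have finite second moments. A random matrix $Y$, with $X=Y-\E Y$, determines
\[
\Phi(N):=\E\,YNY^*,\qquad\Gamma(N):=\E\,XNX^*,\qquad
m_1(Y):=\|\E Y^*Y\|,\qquad m_2(Y):=\|\E\,Y\otimes\overline Y\| .
\]
For $N\succcurlyeq0$ and $p\in\{1,2\}$, we have $\|\Phi(N)\|_p\le m_p\|N\|_p$. The function $h$ is nondecreasing and concave, so $h(cx)\le c\,h(x)$ for $c\ge1$. We will also use the bound
\begin{equation}\label{eq:varsq}
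\Var\zeta\le\E\big(\zeta-(\E\zeta^2)^{1/2}\big)^2\le\Var(\zeta^2)/\E\zeta^2\qquad\text{for a random variable }\zeta\ge0 .
\end{equation}

The next result, proved in the appendix, verifies our hypotheses in the main examples.

\begin{proposition}[Examples]\label{prop:ex}\leavevmode
\begin{enumerate}
\item If $Y$ is a polynomial of degree at most $k$ in a log-concave vector, then \textup{(A)} and \textup{(K)} hold with constants that depend only on $k$.
\item Let $Y=A+\sum_j\xi_jB_j$, where the $\xi_j$ are independent real variables with mean zero, variance one, and densities bounded by $D$. Then \textup{(A)} holds with $\alpha=1/2$ and $L=L(D)$.
\item If $Y$ is Gaussian, then $w\le\sigma_*$.
\item If $X$ is a sum of independent centered matrices of norm at most $b$, then $w^2\le12\sigma_*^2+3b^2$.
\end{enumerate}
\end{proposition}

The scalar conditions pass to every Euclidean seminorm.

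\begin{lemma}[Regularity in Every Geometry]\label{lem:reg}
Fix matrices $W,U$. Under \textup{(K)}, we have $\E\|WXU\|_2^4\le\kappa(\E\|WXU\|_2^2)^2$. Under \textup{(A)}, if $\E\|WYU\|_2^2>0$, then
\[
\xi:=\|WYU\|_2^2\big/\E\|WYU\|_2^2\qquad\text{satisfies}\qquad\E\,\xi^{-\alpha/4}\le1+L .
\]
\end{lemma}

\begin{proof}
The first claim is the triangle inequality in $L_2$, applied to the squared moduli of the entries. For the second, $\xi$ is a convex combination of variables $|\xi_{jk}|^2$, where $\xi_{jk}$ is a nonzero entry of $WYU$ normalized in $L_2$. By (A), $\E|\xi_{jk}|^{-\alpha/2}\le1+L\int_1^\infty x^{-2}\,dx$. Now use the convexity of $x\mapsto x^{-\alpha/4}$.
\end{proof}

\subsection{Compensators}

A positive-semidefinite operator $J$ on $\M_d$ can be written as $J=\sum_{j}H_j\langle H_j,\cdot\rangle$. For instance, we may take $H_j=J^{1/2}E_j$ for an orthonormal basis $(E_j)$. Set
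\[
\Psi_J(N):=\sum\nolimits_jH_jNH_j^* .
\]
This map and the matrix $\sum_jH_j^*H_j$ depend linearly on $J$, and they do not depend on the representation. The covariance operator $\Sigma:=\E\,X\langle X,\cdot\rangle$ gives $\Psi_\Sigma=\Gamma$. For $\omega\ge0$, define the compact convex set of \emph{compensators}
\[
\cK(\omega):=\Big\{\Psi_J:\ 0\preccurlyeq J\preccurlyeq\Sigma\ \text{ and }\ \sum\nolimits_jH_j^*H_j\preccurlyeq\omega^2I\Big\}.
\]
Each compensator is dominated by the noise:
\begin{equation}\label{eq:dom}
0\preccurlyeq\Psi(N)\preccurlyeq\Gamma(N)\preccurlyeq\Phi(N)\qquad\text{for }N\succcurlyeq0 .
\end{equation}

We treat two settings at the same time.
\begin{itemize}
\item \emph{Setting I.} Put $\omega:=w(Y)$ and $\nu:=0$.
\item \emph{Setting II.} Assume (K), and put $\omega:=\sigma_*(Y)$ and $\nu:=\sigma(Y)^2$.
\end{itemize}
The first lemma shows that some compensator is as large as the fluctuation of $Y$, no matter which geometry we use to measure it.

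\begin{lemma}[Compensators Dominate the Variance]\label{lem:var}
Fix $M,N\succcurlyeq0$ with $\tr M\Phi(N)=1$. Let $\zeta=\|M^{1/2}YN^{1/2}\|_2$, and let $\beta=\max\{\tr M\Psi(N):\Psi\in\cK(\omega)\}$. Then
\[
\Var\zeta\le2\beta\quad\text{in Setting I};\qquad
\Var\zeta\le8\beta+2\kappa\,(\tr M\Gamma(N))^2\quad\text{in Setting II}.
\]
\end{lemma}

\begin{proof}
Define $\cL(H)=M^{1/2}HN^{1/2}$, so that $\tr M\Psi_J(N)=\Tr(J\cL^*\cL)$.

\emph{Setting I.} The number $\beta$ is the value of a feasible semidefinite program in $J$. The dual program minimizes
\[
\Tr(K\Sigma)+\omega^2\tr P
\]
over operators $K\succcurlyeq0$ on $\M_d$ and matrices $P\succcurlyeq0$ that satisfy
\begin{equation}\label{eq:dual}
\|\cL(H)\|_2^2\le\|K^{1/2}H\|_2^2+\|HP^{1/2}\|_2^2\qquad\text{for all }H\in\M_d .
\end{equation}
The dual is strictly feasible, so its infimum equals $\beta$.

Fix a feasible pair. By~\eqref{eq:dual}, the map $(K^{1/2}H,HP^{1/2})\mapsto\cL(H)$ is a well-defined contraction on a subspace of $\M_d\oplus\M_d$. Extend it by zero on the orthogonal complement. We obtain contractions $\cC_1,\cC_2$ with
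\[
\cL(H)=\cC_1(K^{1/2}H)+\cC_2(HP^{1/2}).
\]
Therefore $\zeta$ differs from $\zeta':=\|\cL(\E Y)+\cC_2(XP^{1/2})\|_2$ by at most $\|K^{1/2}X\|_2$. The definition of $w$ gives $\Var\zeta'\le\omega^2\tr P$, and $\E\|K^{1/2}X\|_2^2=\Tr(K\Sigma)$. Hence $\Var\zeta\le2\omega^2\tr P+2\Tr(K\Sigma)$. Take the infimum.

\emph{Setting II.} Put $y=\cL(\E Y)$ and $x=\cL(X)$. Then $\|y\|_2\le1$ and $\E\|x\|_2^2=\tr M\Gamma(N)$. Expand $\zeta^2=\|y+x\|_2^2$ and use~\eqref{eq:varsq} and Lemma~\ref{lem:reg}:
\[
\Var\zeta\le\Var(\zeta^2)\le8\,\E|\langle y,x\rangle|^2+2\kappa\,(\tr M\Gamma(N))^2 .
\]
If $\langle y,x\rangle$ is not almost surely zero, let $\xi$ be its normalization in $L_2$, and put $H=\E[\overline\xi X]$. By Cauchy--Schwarz, $H\langle H,\cdot\rangle\preccurlyeq\Sigma$ and $\|H\|\le\sigma_*$. So $N\mapsto HNH^*$ belongs to $\cK(\omega)$, and
\[
\E|\langle y,x\rangle|^2=|\langle y,\cL(H)\rangle|^2\le\|\cL(H)\|_2^2\le\beta.\qedhere
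\]
\end{proof}

The second lemma shows that compensators are small on average, even when they are chosen with knowledge of their input. Define $\delta_1:=\omega^2$ and $\delta_2:=\sigma\omega$.

\begin{lemma}[Compensators Are Small]\label{lem:small}
Let $\omega\ge0$. Let $\Psi\in\cK(\omega)$ and $N\succcurlyeq0$ be random, with arbitrary dependence, and let $N$ be integrable. Then
\[
\|\E\Psi(N)\|_p\le\delta_p\|\E N\|_p\qquad\text{for }p=1,2 .
\]
In particular, $\|\Gamma(N)\|_p\le\sigma^2\|N\|_p$ for fixed $N\succcurlyeq0$, because $\Gamma\in\cK(\sigma)$.
\end{lemma}

\begin{proof}
The case $p=1$ follows from $\tr\Psi(N)\le\omega^2\tr N$. For $p=2$, fix positive-definite matrices $P,Q$ with $Q\succcurlyeq\E N$. Consider the analytic function
\[
F(z)=\big(P^zH_jQ^{1/2-z}N^{1/2}\big)_j ,
\]
with values in the Hilbert space of square-integrable tuples of random matrices. It is bounded on the strip $0\le\re z\le1$. On the line $\re z=0$,
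\[
\|F(z)\|^2\le\omega^2\,\E\tr QN\le\omega^2\|Q\|_2^2 .
\]
On the line $\re z=1$, the matrix $\widetilde N=Q^{1/2-z}NQ^{1/2-\overline z}$ satisfies $\E\widetilde N\preccurlyeq I$. By~\eqref{eq:dom},
\[
\|F(z)\|^2=\E\tr P^2\Psi(\widetilde N)\le\tr P^2\Gamma(I)\le\sigma^2\|P\|_2^2 .
\]
The three-lines theorem yields $\tr P\,\E\Psi(N)=\|F(1/2)\|^2\le\sigma\omega\|P\|_2\|Q\|_2$. Let $Q\downarrow\E N$ and $P\downarrow\E\Psi(N)$.
\end{proof}

\subsection{Reversing Jensen's Inequality for One Factor}

We can now pay for the loss in Jensen's inequality with a compensator.

\begin{proposition}[One Step]\label{prop:step}
Fix $M,N\succcurlyeq0$ with $S:=\tr M\Phi(N)>0$. There are a compensator $\Psi\in\cK(\omega)$, a number $t\in[0,1]$, and a function $\chi\ge0$ of $Y$ with $\E\chi\le C_0$ such that
\[
N':=(1+t^2)^{-1/2}\big[YNY^*+\chi\cdot(\Psi+t\Gamma)(N)\big]
\]
satisfies $\tr MN'\ge S/4$ and $\E\log\tr MN'\ge\log S$. In Setting I, $t=0$ and $C_0\ge1$ is universal. In Setting II, $C_0\ge1$ depends only on $\kappa$. All choices are Borel functions of $N$.
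\end{proposition}

\begin{proof}
By scaling, assume $S=1$. Let $\Psi=\Psi_J$ attain the maximum $\beta$ in Lemma~\ref{lem:var}, with $J$ of least Hilbert--Schmidt norm. This choice is Borel, being the pointwise limit as $\eps\downarrow0$ of the continuous maximizers of $\Tr(J\cL^*\cL)-\eps\Tr J^2$. Take $t=0$ in Setting I and $t=\tr M\Gamma(N)$ in Setting II. In both cases,
\[
G:=\tr M(\Psi+t\Gamma)(N)=\beta+t^2 .
\]
Let $\zeta$ be as in Lemma~\ref{lem:var}, so $\E\zeta^2=1$. That lemma gives $V:=\Var\zeta\le CG$.

Put $\zeta_+=\zeta\vee\frac12$. We have the numerical inequalities
\[
\log\zeta_+\ge(\zeta-1)-(\zeta-1)^2\qquad\text{and}\qquad\zeta_+^2\le\zeta^2+(\zeta-1)^2 .
\]
Since $\E(\zeta-1)^2=2(1-\E\zeta)\le2V$, they imply $\E\log\zeta_+^2\ge-6V$ and $\E\zeta_+^2\le\e^{2V}$. Define $\chi\ge0$ by
\[
\zeta^2+\chi G=\e^{6V+t^2}\zeta_+^2 .
\]
If $G=0$, then $V=t=0$ and $\zeta=1$, and we take $\chi=0$. Otherwise, because $V,t\le1$,
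\[
\E\chi\le(\e^{8V+t^2}-1)/G\le\e^9(8V+t^2)/G\le C_0 .
\]
Finally, $\tr MN'=(1+t^2)^{-1/2}\e^{6V+t^2}\zeta_+^2\ge\e^{6V}\zeta_+^2$. Both claims follow.
\end{proof}

\subsection{History}

Several ingredients of our method are classical. The dual program in Lemma~\ref{lem:var} is a $K$-functional, and the factorization there is Douglas's lemma~\cite{Dou66}. Lemma~\ref{lem:small} is an instance of complex interpolation~\cite{BL76}. Comparing a logarithm with the logarithm of a mean, one step at a time, is standard for directed polymers~\cite{CSY03}. The log-convexity in the next section is of the kind exploited by Kingman~\cite{Kin61}. Its use to extract a $1/\log$ rate from a crude a priori bound is similar in spirit to the subharmonicity argument of Craig and Simon~\cite{CS83}.

\section{A Product of Independent Random Matrices}\label{sec:main}

\subsection{Growth of a Finite Product}

Fix a matrix $Z_0$ with $d$ rows, and let $Y_1,\dots,Y_n\in\M_d$ be independent. A subscript $i$ marks an object associated with $Y_i$. The product and its mean square are
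\begin{equation}\label{eq:S}
Z=Y_n\cdots Y_1Z_0\qquad\text{and}\qquad S=\E\|Z\|_2^2=\tr\,\Phi_n\cdots\Phi_1(Z_0Z_0^*).
\end{equation}
We assume $S>0$. Choose one of the two settings for all the factors, and choose $p\in\{1,2\}$. For $R\ge0$, define
\[
\cM(R):=d^{1-1/p}\,\|Z_0\|_2^2\prod_{i=1}^n\Big(\sqrt{m_p(Y_i)^2+R^2\nu_i^2}+R\,\delta_{p,i}\Big).
\]
Then $\cM(0)\ge S$ is a crude bound that treats the factors separately. The main theorem only needs this bound to be correct up to a factor $\e^{O(n)}$, provided that $R$ can be taken large.

\begin{theorem}[Typical Growth of Products]\label{thm:main}
Assume that every factor satisfies \textup{(A)}. For $R>1$, put
\[
\Delta:=\frac{\log(\cM(R)/S)}{n\log R}.
\]
Then
\[
0\le\log S-\E\log\|Z\|_2^2\le C\,n\,h(\Delta).
\]
The constant $C$ depends only on $\alpha$ and $L$, and on $\kappa$ in Setting II.
\end{theorem}

\begin{proof}
The left inequality is Jensen's. For the right one, put $W_i=Y_n\cdots Y_{i+1}$ and $M_i=\E W_i^*W_i$, with $W_n=I$. Then $\tr M_i\Phi_i(N)=\tr M_{i-1}N$ for every $N$.

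\emph{The compensated product.} Starting from $N_0(s)=Z_0Z_0^*$, define
\begin{equation}\label{eq:rec}
N_i(s)=c_i\big[Y_iN_{i-1}(s)Y_i^*+s\,\chi_i\cdot(\Psi_i+t_i\Gamma_i)(N_{i-1}(s))\big],\qquad c_i=(1+t_i^2)^{-1/2}.
\end{equation}
Here $\Psi_i,t_i,\chi_i$ come from Proposition~\ref{prop:step}, applied to $Y_i$ with $M=M_i$ and $N=N_{i-1}(1)$. The proposition applies at each step, because $\tr M_iN_i(1)\ge4^{-i}S>0$ by induction. These choices \emph{do not depend on $s$}. The objects $\Psi_i,t_i$ are functions of $Y_1,\dots,Y_{i-1}$, while $\chi_i$ also depends on $Y_i$ and has conditional mean at most $C_0$.

It follows that $\tr N_n(s)$ is a nonzero polynomial in $s$ with nonnegative coefficients. Thus
\[
f(s):=\E\log\tr N_n(s)
\]
is a convex function of $\log s$. The estimates below show that it is finite.

\emph{Unit strength.} By Proposition~\ref{prop:step}, the sequence $\log\tr M_iN_i(1)$ is a submartingale. Hence
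\begin{equation}\label{eq:f1}
f(1)\ge\log S .
\end{equation}

\emph{Large strength.} Write $N=N_{i-1}(R)$ and $R'=C_0R$. Taking expectations in~\eqref{eq:rec},
\[
\E N_i(R)\preccurlyeq\Phi_i(\E[c_iN])+R'\,\Gamma_i(\E[c_it_iN])+R'\,\E\Psi_i(N).
\]
The middle term vanishes in Setting I. Lemma~\ref{lem:small} gives
\[
\|\E N_i(R)\|_p\le m_p(Y_i)\,\|\E[c_iN]\|_p+R'\nu_i\,\|\E[c_it_iN]\|_p+R'\delta_{p,i}\|\E N\|_p .
\]
Since $(c_i,c_it_i)$ is a unit vector in $\R^2$,
\[
\|\E[c_iN]\|_p^2+\|\E[c_it_iN]\|_p^2\le\|\E N\|_p^2 .
\]
For $p=1$, this is the triangle inequality in $\R^2$. For $p=2$, the left side equals $\E[(c_ic_i'+c_it_ic_i't_i')\tr NN']$, where primes denote an independent copy, and $\tr NN'\ge0$. Apply Cauchy--Schwarz, iterate over $i$, and use $\tr A\le d^{1-1/p}\|A\|_p$ for $A\succcurlyeq0$. We reach
\[
f(R)\le\log\E\tr N_n(R)\le\log\cM(C_0R).
\]
Each factor of $\cM(R)/\cM(0)$ has the form $1+x(R)$, where $0\le x(C_0R)\le C_0^2x(R)$. Bernoulli's inequality and $\cM(0)\ge S$ now yield
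\begin{equation}\label{eq:fR}
f(R)-\log S\le C_0^2\log(\cM(R)/S)=C_0^2\,n\Delta\log R .
\end{equation}

\emph{Small strength.} Fix $0<s\le1$. We remove the compensation one factor at a time. Let
\[
T_i=\tr W_iN_i(s)W_i^*,\qquad\text{so that}\qquad T_0=\|Z\|_2^2\quad\text{and}\quad T_n=\tr N_n(s).
\]
Condition on all the factors except $Y_i$. This fixes $W_i$, $N_{i-1}(s)$, $\Psi_i$, and $t_i$. We have $T_{i-1}=\|W_iY_iN_{i-1}(s)^{1/2}\|_2^2$, and~\eqref{eq:dom} gives
\[
T_i\le T_{i-1}+2s\,\chi_i\,\E_{Y_i}T_{i-1}.
\]
If $T_i>0$ almost surely, then $\E_{Y_i}T_{i-1}>0$, and Lemma~\ref{lem:reg} shows that $T_{i-1}>0$ almost surely. By downward induction, all the $T_i$ are positive. Put $\xi=T_{i-1}/\E_{Y_i}T_{i-1}$ and $\theta=\alpha/8$. The inequality $\log(1+x)\le x^\theta/\theta$, Cauchy--Schwarz, and Lemma~\ref{lem:reg} give
\[
\E_{Y_i}\log\Big(1+\frac{2s\chi_i}{\xi}\Big)
\le\frac{(2s)^\theta}{\theta}\big(\E_{Y_i}\chi_i^{2\theta}\big)^{1/2}\big(\E_{Y_i}\xi^{-2\theta}\big)^{1/2}
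\le\frac{(2C_0s)^\theta\sqrt{1+L}}{\theta}.
\]
Summing over $i$,
\begin{equation}\label{eq:fs}
f(s)\le\E\log\|Z\|_2^2+Cns^\theta .
\end{equation}

\emph{Convexity.} Comparing slopes on $[\log s,0]$ and $[0,\log R]$, and using~\eqref{eq:f1} and~\eqref{eq:fR}, we find
\[
\log S-f(s)\le f(1)-f(s)\le\frac{\log(1/s)}{\log R}\big(f(R)-f(1)\big)\le C_0^2\,n\Delta\log(1/s).
\]
Together with~\eqref{eq:fs}, this shows that
\[
\log S-\E\log\|Z\|_2^2\le Cn\big(s^\theta+\Delta\log(1/s)\big).
\]
Take $s=(\Delta\wedge1)^{1/\theta}$, or let $s\downarrow0$ if $\Delta=0$.
\end{proof}

\subsection{Tail Bounds}

The product stays near its mean-square size with high probability.

\begin{corollary}[Concentration]\label{cor:tail}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\E\big|\log(\|Z\|_2^2/S)\big|\le2+Cn\,h(\Delta).
\]
For each $t>0$, with probability at least $1-3\e^{-t}$,
\[
-C\big(n\,h(\Delta)+\sqrt{nt}+t\big)\le\log(\|Z\|_2^2/S)\le t .
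\]
\end{corollary}

\begin{proof}
The positive part of $\log(\|Z\|_2^2/S)$ has mean at most $1$, which gives the first claim. The upper tail is Markov's inequality. For the lower tail, let $\E_i$ denote expectation given $Y_1,\dots,Y_i$, and put $\xi_i=\|Z\|_2^2/\E_{Y_i}\|Z\|_2^2$. The Doob martingale of $\log\|Z\|_2^2$ has differences $D_i=\E_i\log\xi_i-\E_{i-1}\log\xi_i$. Lemma~\ref{lem:reg} gives $\E_{Y_i}\e^{\alpha|\log\xi_i|/4}\le2+L$, so Jensen's inequality gives $\E_{i-1}\e^{\alpha|D_i|/8}\le2+L$. Apply Bernstein's inequality for martingales with subexponential differences.
\end{proof}

For $p=1$, these bounds contain no dimensional factor. Passing from the Frobenius norm to the spectral norm changes $\log\|Z\|_2^2$ by at most $\log\operatorname{rank}Z_0$. This costs nothing when $Z_0$ is a vector, and it does not affect the growth rate when $n\gg\log d$.

\subsection{The Lyapunov Exponent}

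\begin{proof}[Proof of the bounds in Theorem~\ref{thm:intro}]
Take iid factors and $Z_0=I$. The operator $\Phi$ has matrix $\E\,Y\otimes\overline Y$, and $\|\Phi^n\|\le S\le d\,\|\Phi^n\|$. Hence $S^{1/n}\to\rho$. Also $n^{-1}\E\log\|Z\|_2\to\lambda$. In the limit, Theorem~\ref{thm:main} reads
\begin{equation}\label{eq:limit}
0\le\tfrac12\log\rho-\lambda\le C\,h\bigg(\frac1{\log R}\log\frac{\sqrt{m_p^2+R^2\nu^2}+R\delta_p}{\rho}\bigg).
\end{equation}

(a) Use Setting I with $p=1$ and $R=\eps^{-2}$. Put $\ell=\log(1/\eps)$. Since $\rho\le m_1\le1$, the right side of~\eqref{eq:limit} is at most $C\log(\e/\rho)\,h(1/\ell)$. Therefore
\[
\sqrt\rho-\e^\lambda\le\sqrt\rho\,\big(\tfrac12\log\rho-\lambda\big)\le C\sqrt\rho\,\log(\e/\rho)\,h(1/\ell)\le C'\,\frac{\log\ell}{\ell}.
\]

(b) The matrix $\E\,Y\otimes\overline Y$ is Hermitian, so $m_2=\rho$. Use $p=2$ and $R=\e$. The argument of $h$ is at most $\e\,\sigma w/\rho$ in Setting I. It is at most $\e\,\sigma\sigma_*/\rho+\e^2\sigma^4/\rho^2$ in Setting II.

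(c) Replace $Y$ by $P^{1/2}YP^{-1/2}$. This preserves $\lambda$, $\rho$, and (A). The new matrix has $m_1\le\rho$, and its concentration parameter is at most $\sqrt K\,w(Y)$. Use Setting I with $p=1$ and $R=\e$.
\end{proof}

The optimality claim in part (a) is Proposition~\ref{prop:sharp} below.

\section{Application: Random Perturbations of the Identity}\label{sec:identity}

When the factors are close to the identity, the growth rate is itself small, and a useful error bound must be smaller still.

\subsection{Iterative Algorithms}

Consider the update $Y=I-\eta xx^{\mathsf T}$ with a random vector $x\in\R^d$. For $\eta>0$, it propagates the error of stochastic gradient descent on a noiseless least-squares problem. For $\eta<0$, it is the unnormalized step of Oja's algorithm.

\begin{corollary}[Rank-One Updates]\label{cor:sgd}
Let $x$ be log-concave, with $Q=\E xx^{\mathsf T}\ne0$ and effective rank $r=\tr Q/\|Q\|$. Suppose that $|\eta|\le\gamma/\tr Q$ and $r\ge2\gamma$. Then
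\[
0\le\tfrac12\log\rho-\lambda\le C_\gamma\,r^{-3/2}\log(\e r),
\]
where $C_\gamma$ depends only on $\gamma$.
\end{corollary}

\begin{proof}
Conditions (A) and (K) hold with universal constants, by Proposition~\ref{prop:ex}. Cauchy--Schwarz and the equivalence of the moments of log-concave variables give
\[
\sigma_*^2\le C\eta^2\|Q\|^2\le C\gamma^2/r^2\qquad\text{and}\qquad
\sigma^2\le\eta^2\big\|\E\,\|x\|^2xx^{\mathsf T}\big\|\le C\gamma^2/r .
\]
For any unit vector $u$, we have $\rho=m_2\ge\E|u^*Yu|^2\ge(1-\gamma/r)^2\ge1/4$. Apply Theorem~\ref{thm:intro}(b).
\end{proof}

For $|\eta|=\gamma/\tr Q$, the drift $\eta Q$ has norm $\gamma/r$, so the error is of lower order than the drift. There is no restriction on the spectrum of $Q$.

Suppose that $\eta\neq0$ and that $x$ is centered Gaussian, with covariance eigenvalues $q_j>0$. In an eigenbasis of $Q$, the map $\Phi$ preserves diagonal matrices, and it acts on them as $\operatorname{diag}(1-2\eta q_j+2\eta^2q_j^2)+\eta^2qq^{\mathsf T}$. Thus $\rho$ is the largest root of
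\[
\sum_{j=1}^d\frac{\eta^2q_j^2}{\rho-1+2\eta q_j-2\eta^2q_j^2}=1 ,
\]
and this scalar equation also gives the almost-sure rate, up to the stated error.

\subsection{The Expected Norm for General Small Steps}

The next result allows factors that are non-normal, discrete, and different at every step. It does not use (A). We keep the notation~\eqref{eq:S}.

\begin{theorem}[Small Steps]\label{thm:small}
Assume that every factor satisfies \textup{(K)}. Let $R\ge16$, and suppose that the numbers $v_i$ satisfy
\[
\sigma(Y_i)^2\vee R\,\sigma_*(Y_i)^2\le v_i\le m_1(Y_i)/R^2 .
\]
Put $T=\log\big(S^{-1}\|Z_0\|_2^2\prod_i(m_1(Y_i)+v_i)\big)$. Then
\[
0\le\log S-2\log\E\|Z\|_2\le\log\E\|Z\|_2^4-2\log S\le C_\kappa\,\frac{\log\log R}{\log R}\,T .
\]
\end{theorem}

To interpret this bound, suppose $\|\E Y_i-I\|\le a_i\le1/2$. Then $S\ge\|\E Z\|_2^2\ge\|Z_0\|_2^2\prod_i(1-a_i)^2$, so $T\le C\sum_i(a_i+v_i)$. Bounds that treat the factors separately leave an uncertainty of this order in $\log\E\|Z\|_2$. The theorem reduces it to a vanishing fraction as $R\to\infty$, whether or not the means commute.

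\begin{proof}
The first two inequalities are Jensen's and H\"older's. For the last, we run a convexity argument backward in time. Put
\[
g_i(U)=\big(\E\|Y_n\cdots Y_{i+1}U\|_2^4\big)^{1/2},\qquad\text{so that}\qquad g_{i-1}(U)^2=\E\,g_i(Y_iU)^2 .
\]
Each $g_i$ is the square of a seminorm. Let $\mathcal H_i=\{\E[\xi X_i]:\E|\xi|^2\le1\}$. For $s>0$, define a monotone operation on squared seminorms by
\[
(\mathcal A_{i,s}g)(U)=\sqrt{\big(\E g(Y_iU)\big)^2+s^2\big(\E g(X_iU)\big)^2}+s\sup_{H\in\mathcal H_i}g(HU).
\]

We claim that $g_{i-1}\le\mathcal A_{i,s_1}g_i$ with $s_1=\sqrt{72\kappa}$. Write $g=g_i$, $y=(\E Y_i)U$, and $x=X_iU$. Expanding fourth powers and using Cauchy--Schwarz gives the uniform smoothness inequality
\[
\tfrac12\big(g(y+x)+g(y-x)\big)\le\Big[\tfrac12\big(g(y+x)^2+g(y-x)^2\big)\Big]^{1/2}\le g(y)+3g(x).
\]
Let $\ell$ be a real-linear functional with $\ell^2\le g$ and $\ell(y)=\sqrt{g(y)}$. The remainder $g(y+x)-g(y)-2\sqrt{g(y)}\,\ell(x)$ is nonnegative for both signs of $x$, so it lies in $[0,6g(x)]$. Therefore
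\[
\Var g(y+x)\le8g(y)\,\E\ell(x)^2+72\,\E g(x)^2 .
\]
Jensen's inequality gives $g(y)\le\E g(y+x)$. Choosing $\xi$ proportional to $\ell(x)$ shows that $\E\ell(x)^2=\ell(HU)^2\le g(HU)$ for some $H\in\mathcal H_i$. Lemma~\ref{lem:reg} and Minkowski's inequality give $\E g(x)^2\le\kappa(\E g(x))^2$. Insert these bounds in $g_{i-1}(U)^2=(\E g(y+x))^2+\Var g(y+x)$ to obtain the claim.

Now set $F(s)=(\mathcal A_{1,s}\cdots\mathcal A_{n,s}g_n)(Z_0)$. By the claim, $\E\|Z\|_2^4\le F(s_1)^2$. Sums, expectations, suprema, and positive powers preserve log-convexity, so $\log F$ is convex in $\log s$. Since $\|H\|\le\sigma_*(Y_i)$ on $\mathcal H_i$, the hypotheses give
\[
F(R)\le\|Z_0\|_2^2\prod_i\Big(\sqrt{m_1(Y_i)^2+R^2v_i^2}+v_i\Big)\le\|Z_0\|_2^2\prod_i\big(m_1(Y_i)+2v_i\big)\le S\e^{2T}.
\]
If $g$ is a quadratic form, then $g(HU)\le\E g(X_iU)$ for $H\in\mathcal H_i$, so $(\mathcal A_{i,s}g)(U)\le\E g(Y_iU)+2s\,\E g(X_iU)$. Iterating,
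\[
F(s)\le G(2s),\qquad\text{where}\qquad G(\tau):=\tr\,(\Phi_n+\tau\Gamma_n)\cdots(\Phi_1+\tau\Gamma_1)(Z_0Z_0^*).
\]
We have $G(0)=S$, and $G(\tau)\le S\e^{\tau T}$ for $\tau\ge1$. This already proves the theorem when $R\le s_1$.

Suppose $R>s_1$. The function $G$ is a polynomial in $1+\tau$ with nonnegative coefficients, so $\log G$ is convex in $\log(1+\tau)$. For $s\le1/2$, it follows that
\[
\log\frac{F(s)}S\le\frac{\log(1+2s)}{\log2}\,T\le3sT .
\]
By the convexity of $\log F$ in $\log s$,
\[
\log\frac{F(s_1)}S\le3sT+\frac{\log(s_1/s)}{\log(R/s)}\cdot2T .
\]
Take $s=1/\log R$.
\end{proof}

\section{Improvements and Extensions}\label{sec:ext}

\subsection{Optimality of the Rate}

A non-normal mean can amplify weak noise until it dominates the product. The following example shows that this effect produces both logarithms in Theorem~\ref{thm:intro}(a).

\begin{proposition}[Optimality]\label{prop:sharp}
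There is a universal $c>0$ with the following property. For all small $\eps$, some Gaussian matrix $Y$ satisfies $\|\E Y^*Y\|\le1$, $w(Y)\le\eps$, and
\[
\sqrt\rho-\e^\lambda\ge c\,\frac{\log\log(1/\eps)}{\log(1/\eps)} .
\]
\end{proposition}

\begin{proof}
Let $\ell=\lceil\log(1/\eps)\rceil$ and $k=\ell^2$. Let $e_0,\dots,e_k$ and $f_0,\dots,f_\ell$ be the standard bases of $\C^{k+1}$ and $\C^{\ell+1}$. Let $J$ be the shift with $Jf_j=f_{j+1}$ for $j<\ell$ and $Jf_\ell=0$. For a standard complex normal variable $g$, set
\[
Y=\frac12\bigg[\sum_{j=0}^{k-1}e_{j+1}e_j^*\otimes(I+\eps gJ)+e_0e_k^*\otimes f_0f_\ell^*\bigg].
\]
Then $\|\E Y^*Y\|\le1$ and $w\le\sigma_*\le\eps$.

The first tensor factor is a clock with period $k+1$. A full period multiplies $e_0\otimes f_0$ by $2^{-(k+1)}\eps^\ell P$, where $P$ is the coefficient of $z^\ell$ in $q(z)=\prod_{j=1}^k(1+zg_j)$. From any starting position of the clock, a long product consists of independent scalars of this form and two incomplete periods. The incomplete periods do not affect either rate. Since $\E|P|^2=\binom k\ell\ge\ell^\ell$,
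\[
\tfrac12\log\rho=-\log2+\frac{\ell\log\eps+\frac12\log\binom k\ell}{k+1}\ge-2
\qquad\text{and}\qquad
\tfrac12\log\rho-\lambda\ge\frac{\frac12\ell\log\ell-\E\log|P|}{k+1}.
\]

It remains to bound $\E\log|P|$. Put $\tau=\ell^{-1/4}$. Apply Cauchy's estimate on the circle $|z|=\tau/2$, followed by the Poisson bound for the subharmonic function $\log^+|q|$:
\[
\log|P|\le\ell\log(2/\tau)+\frac3{2\pi}\int_0^{2\pi}\log^+|q(\tau\e^{\mathrm i\varphi})|\,d\varphi .
\]
For $|z|=\tau$, rotational invariance and Jensen's formula give
\[
0\le\E\log|1+zg|=\E\log^+|\tau g|\le\tfrac14\tau^4\,\E|g|^4=\frac1{2\ell}.
\]
Also $\Var\log|1+zg|\le C$. Hence $\E\log^+|q(z)|\le k/(2\ell)+\sqrt{Ck}\le C'\ell$, and so $\E\log|P|\le\frac14\ell\log\ell+C''\ell$. For large $\ell$, we conclude that $\frac12\log\rho-\lambda\ge(\log\ell)/(5\ell)$. Since $\sqrt\rho\ge\e^{-2}$, the result follows.
\end{proof}

\subsection{Further Lyapunov Exponents}

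Let $\lambda_1\ge\lambda_2\ge\cdots$ be the Lyapunov exponents of $Y$. The sum of the first $k$ is the top exponent of the exterior power $\wedge^kY$. Let $\rho_k$ be the spectral radius of $\E\,(\wedge^kY)\otimes\overline{(\wedge^kY)}$.

\begin{corollary}[Leading Exponents]
Let $Y$ be Gaussian, with $\|\E Y\|\le1$, $\sigma\le1$, and $\sigma_*\le\eps\le\e^{-\e}$. For each $k\le d$,
\[
0\le\sqrt{\rho_k}-\e^{\lambda_1+\dots+\lambda_k}\le C_k\,\frac{\log\log(1/\eps)}{\log(1/\eps)} .
\]
\end{corollary}

\begin{proof}
We may assume $\rho_k>0$, since otherwise both terms vanish. Write $Y=A+\sum_ig_iB_i$ with independent real standard normal $g_i$. On Gaussian $L_2$ space, multiplication by $g_i$ equals $\partial_i+\partial_i^*$. If $F$ is a vector-valued polynomial of degree at most $j$, then
\[
\Big\|\sum\nolimits_i(B_i\otimes I)\partial_iF\Big\|_{L_2}^2\le\sigma^2\sum\nolimits_i\|\partial_iF\|_{L_2}^2\le j\,\|F\|_{L_2}^2 .
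\]
The same holds with $B_i^*$ in place of $B_i$. Taking adjoints to handle $\partial_i^*$, we get $\|(Y\otimes I)F\|_{L_2}\le(1+2\sqrt{j+1})\|F\|_{L_2}$. By induction,
\[
\E\|(Y^{\otimes j}\otimes I)U\|_2^2\le C_j\|U\|_2^2\qquad\text{for every fixed }U .
\]
As $\wedge^kY$ is a restriction of $Y^{\otimes k}$, it follows that $m_1(\wedge^kY)\le C_k$.

A unit change in $(g_i)$ changes $Y$ by at most $\eps$ in norm. So the gradient of $\|B+\cC((\wedge^kY)U)\|_2$ is bounded by $\eps$ times a sum of $k$ terms $\|(Y\otimes\cdots\otimes I\otimes\cdots\otimes Y)U\|_2$. The Gaussian Poincar\'e inequality gives $w(\wedge^kY)\le k\sqrt{C_{k-1}}\,\eps$. Condition (A) holds by Proposition~\ref{prop:ex}. Apply Theorem~\ref{thm:intro}(a) to a suitable multiple of $\wedge^kY$.
\end{proof}

\subsection{Prospects}

Our results identify the growth of a product on the exponential scale. They determine the spectral norm only up to a factor of $\sqrt d$, so the bounds of~\cite{HNTW} can still be better for short products. Condition (A) fails for most discrete distributions, where we obtain the expected norm for small steps but no almost-sure statement. We do not know whether the logarithm in $h$ is needed in parts (b) and (c) of Theorem~\ref{thm:intro}. It would also be valuable to reach a number of exponents proportional to the dimension.

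\appendix

\section{Supplementary Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
For (A), it suffices to treat whichever of the real and imaginary parts of $v^*Yu$ has the larger second moment.

(1) Carbery and Wright~\cite{CW01} prove that a nonzero real polynomial $f$ of degree at most $k$ in a log-concave vector satisfies $\PP\{|f|\le t\|f\|_{L_2}\}\le Ck\,t^{1/k}$ and $\|f\|_{L_4}\le C_k\|f\|_{L_2}$. These bounds give (A) and (K).

(2) After normalization, the variable in question is $\mu+\tau\xi$, where $\mu^2+\tau^2=1$, $\tau\ge0$, and $\xi=\sum_ja_j\xi_j$ for a unit vector $a$. The density of $\xi$ is at most $\sqrt2D$; see~\cite{RV15}. We may assume $t\le1/4$. If $\tau>\sqrt t$, then $\PP\{|\mu+\tau\xi|<t\}\le2\sqrt2D\sqrt t$. Otherwise $|\mu|-t\ge1/2$, and Chebyshev's inequality bounds the probability by $4\tau^2\le4t$.

(3) Write $Y=A+\sum_jg_jB_j$. For real coefficients $a$, we have $\|\sum_ja_jB_j\|\le\sigma_*\|a\|$. So each function in the definition of $w$ is $\sigma_*$-Lipschitz in $(g_j)$. Apply the Gaussian Poincar\'e inequality.

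(4) Let $X=\sum_jX_j$. Fix $B,U,\cC$, and put $y=B+\cC((\E Y)U)$, $x_j=\cC(X_jU)$, and $x=\sum_jx_j$. Then $\|x_j\|_2\le b$. For fixed $G$, we have $\langle G,x\rangle=\tr(G'X)$ with $\|G'\|_1\le\|G\|_2$, so $\E|\langle G,x\rangle|^2\le\sigma_*^2\|G\|_2^2$. Let $\zeta=\|y+x\|_2$, and expand
\[
\zeta^2=\|y\|_2^2+2\re\langle y,x\rangle+\sum\nolimits_j\|x_j\|_2^2+2\sum\nolimits_{j<k}\re\langle x_j,x_k\rangle .
\]
The three random terms have variances at most $4\sigma_*^2\|y\|_2^2$, $b^2\,\E\|x\|_2^2$, and $2\sigma_*^2\,\E\|x\|_2^2$, respectively. Therefore $\Var(\zeta^2)\le3(4\sigma_*^2+b^2)\,\E\zeta^2$. Invoke~\eqref{eq:varsq}.
\end{proof}

\end{document}
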